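# Exact motional narrowing of the cyclotron resonance in a Wigner crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cyclotron resonance of a spin-disordered Wigner crystal is studied in the single-peak regime, without any effective-medium approximation. Let $g\propto(\hbar\delta\omega/W)^2$ measure the spin splitting against the exciton bandwidth. For small $g$, the frequency interval that carries any fixed fraction of the absorption is proved to have a width between $We^{-C/g}$ and $We^{-b/g}$. The energy $(\hbar\delta\omega)^2/W$, previously taken for the linewidth, is a shift of the line. The asymptotic lineshape is found exactly down to exponentially small detunings. It has a one-sided wing, and the weight within $We^{-s/g}$ of its center tends to $(1-4s)^{1/4}$ on an interval $0\le s\le s_0$. The coherent potential approximation gives $1-s$.

---

The cyclotron resonance of a dilute two-dimensional (2D) electron system in GaAs is a sensitive probe of the interactions between the electrons. Experiments show two lines at small Landau level filling factors, and one narrow line above a filling factor of about 1/6 [1]. Cooper and Chalker [2] traced this to the slightly different cyclotron frequencies of the two spin species. In their model an inter-Landau-level exciton moves by dipolar hopping through a Wigner crystal with random spins. Johansson [3] calculated the spectrum in the coherent potential approximation (CPA). He identified the single peak as a motionally narrowed line and estimated its disorder width as $(\hbar\delta\omega)^2/W$, where $\delta\omega$ is the spin splitting and $W$ the exciton bandwidth.

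Later work suggests that this regime is more delicate. In a CPA study of power-law hopping, Balagurov *et al.* [4] noted that disorder is marginal for 2D dipolar excitons. Exponentially small scattering rates were found in approximate treatments of the related pinning mode [5]. Syzranov *et al.* [6] derived one-loop renormalization group equations for power-law bands with Gaussian disorder. In the marginal case these equations give the quasiparticle weight that appears in Eq. (7) below. They do not control rare configurations, and they break down before the center of the line is reached. The closest rigorous results concern Green's function fluctuations for white noise on a four-dimensional torus, either order by order or at small coupling [7].

Here we prove two results for the lattice model of Refs. [2,3] in infinite volume, with all orders of scattering and all spin configurations included. The first is a two-sided exponential bound on the linewidth. The second is the exact asymptotic spectrum at real frequencies. The proofs borrow three ideas: eliminating short wavelengths from a random equation scale by scale [8], replacing diagrams by concentration inequalities [9], and counting soft bosons as in the infrared problem of field theory [10].

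We measure lengths in units of $n_e^{-1/2}$, where $n_e$ is the electron density. The unit of energy is $J=e^2l_c^2n_e^{3/2}/4\epsilon_0\epsilon_r$, a fixed multiple of $W$, where $l_c$ is the magnetic length. Energies are counted from $\hbar(\omega_c+c\,\delta\omega)$, where $0<c<1$ is the fixed concentration of the spins with frequency $\omega_c+\delta\omega$. The one-exciton Hamiltonian of Ref. [3] on the triangular lattice is then

$$
H=T+\lambda V,\qquad (Tf)(x)=\sum_{y\ne x}\frac{f(x)-f(y)}{2\pi|x-y|^3}. \tag{1}
$$

The $V_x$ are independent two-valued variables with mean 0 and variance 1, and

$$
\lambda=\sqrt{c(1-c)}\,\hbar|\delta\omega|/J,\qquad g=\lambda^2/2\pi .
$$

By Poisson summation, the dispersion $t_q$ of $T$ is smooth and positive for $q\neq0$, while $t_q-|q|$ is smooth and $O(q^2)$ near $q=0$.

The absorption spectrum is the probability measure $\mu$ defined by the $q=0$ propagator,

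$$
\hat\mu(\tau)=\int e^{-iE\tau}\mu(dE)=\Big\langle\sum_y e^{-iH\tau}(0,y)\Big\rangle , \tag{2}
$$

where the brackets denote the spin average. Homogeneous damping convolutes $\mu$ with a Lorentzian. We define the linewidth $\Gamma_p$ as the length of the shortest interval that carries at least the fraction $p$ of $\mu$. Below, $C$ and $b$ are positive constants that may change from line to line but do not depend on $\lambda$ or the system size. We write $\|F\|_r=\langle|F|^r\rangle^{1/r}$.

The first main result is that, for every $0<p<1$ and all sufficiently small $g$,

$$
e^{-C_p/g}\le\Gamma_p\le e^{-b_p/g}. \tag{3}
$$

The second is that there are a constant $0<s_0<1/8$, depending only on $c$, and a line center

$$
E_*=-\lambda^2\Big[\int_{\rm BZ}\frac{d^2q}{4\pi^2t_q}+o(1)\Big] \tag{4}
$$

with the following properties. Let $g\to0$ and $\eta\to0$ so that $g\ln(1/\eta)\to s\in[0,s_0]$. Then, for any fixed $a>1$,

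$$
\mu[E_*+\eta,\,E_*+a\eta]=g\ln a\,\big[(1-4s)^{-3/4}+o(1)\big], \tag{5}
$$

$$
\mu(-\infty,\,E_*-\eta]\le e^{-b/g}, \tag{6}
$$

$$
\mu[E_*-\eta,\,E_*+\eta]\to(1-4s)^{1/4}. \tag{7}
$$

In particular, for $(1-4s_0)^{1/4}<p<1$,

$$
g\ln(1/\Gamma_p)\to(1-p^4)/4. \tag{8}
$$

To prove these statements we construct an approximate optically bright state, Eqs. (10)–(29), calculate its moments, Eqs. (30)–(34), and deduce the spectrum, Eqs. (35)–(40). The lower bound in Eq. (3) has an independent proof, Eqs. (41)–(45).

It suffices to work on a torus of $L\times L$ sites, because its spectrum $\mu_L$ obeys

$$
|\hat\mu(\tau)-\hat\mu_L(\tau)|\le C|\tau|\,L^{-1}\ln L. \tag{9}
$$

To see this, regard the torus as an infinite lattice with periodic $V$. For either kind of disorder $\langle e^{-iH\tau}\rangle$ is a convolution. Its Fourier transform changes by at most $C|q||\tau|$ between $0$ and $q$, since $\|e^{-iqx}He^{iqx}-H\|\le C|q|$. With an error $O(\tau/L)$, Eq. (2) is therefore the expectation value in a smooth normalized wave packet $\chi$ of width proportional to $L$. Let the two potentials agree in one period cell. Take a cutoff $\chi'$ supported in that cell, with slope $O(1/L)$ and $\chi'\chi=\chi$. Then $H\chi'-\chi'H_{\rm per}=[T,\chi']$ has absolute row and column sums $O(L^{-1}\ln L)$, and Duhamel's formula gives Eq. (9). Both measures have mean zero and variance $\lambda^2$.

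Now let $L=2^N$ and $\ell_j=2^j$. Choose a smooth decreasing function $\varphi$ that equals 1 on $[0,1]$ and vanishes beyond 2. Define the Fourier multipliers

$$
P_j=\varphi(\ell_j|q|),\qquad Q_j=P_{j-2},\qquad D_j=(P_j-P_{j+1})/t_q, \tag{10}
$$

with $P_j=1$ for $j\le0$. The operator $P_N$ projects on the constants. The operator $Q_k$ acts as the identity on the ranges of $P_j$ and $D_j$ for $j\ge k-1$. We also need the weights

$$
w_j(x)=\ell_j^{-2}(1+|x|/\ell_j)^{-6},\qquad \bar w_j(x)=\ell_j^{-2}(1+|x|/\ell_j)^{-5}, \tag{11}
$$

where $|x|$ is the distance on the torus. The multipliers are smooth on the scale $1/\ell_j$. Hence the kernels of $P_j$, $Q_j$, $Q_j^2$ and $D_j/\ell_j$ are bounded by $Cw_j$, and each lattice difference gains a factor $1/\ell_j$. For $j\le k$ we have $w_j*w_k\le Cw_k$, and likewise for $\bar w$. If $h$ is one of these kernels at scale $k\ge j$, then

$$
\begin{aligned}
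\sum_z w_j(z)\,|h(x+z)-h(x)|&\le C\,2^{j-k}w_k(x),\\
\sum_z w_j(z)\,|h(x+z)+h(x-z)-2h(x)|&\le C\,4^{j-k}w_k(x).
\end{aligned}\tag{12}
$$

For $|z|\le\ell_k$ this is Taylor's formula. For larger $z$ one uses $w_j(z)\le C\,16^{j-k}w_k(z)$.

We define $E_*$ as the lower median of the lowest eigenvalue $E_0$ of $H$ on the torus. It is continuous in $\lambda$ and is $O(\lambda)$. Put $U=\lambda V-E_*$, $H_*=T+U$ and $D_{<k}=\sum_{j<k}D_j$. For $0\le k\le N$ let

$$
\begin{gathered}
\Psi_k=(1+D_{<k}U)^{-1},\qquad \Sigma_k=U\Psi_k,\qquad R_k=\Psi_kD_{<k},\\
\psi_k=\Psi_k1,\qquad S_k=Q_k\Sigma_kQ_k .
\end{gathered}\tag{13}
$$

Here $\psi_k$ is the uniform state dressed by all wavelengths below $\ell_k$, and $S_k$ is the potential felt by longer wavelengths. The matrices $\Sigma_k$ and $R_k$ are symmetric. Since $\Psi_k=1-D_{<k}\Sigma_k$, the spatial mean of $\psi_k$ is 1. The resolvent identity and $TD_{<k}=1-P_k$ give

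$$
\Psi_{k+1}=\Psi_k(1-D_k\Sigma_{k+1}),\qquad R_k=\sum_{j<k}\Psi_jD_j\Psi_{j+1}^{\mathsf T}, \tag{14}
$$

$$
H_*\Psi_k=T+P_k\Sigma_k,\qquad H_*R_k=1-P_k\Psi_k^{\mathsf T}. \tag{15}
$$

A single number will control these objects. Let $\hat S_k(x,y)=\ell_kS_k(x,y)/w_k(x-y)$, and let $A_k(x)$ be the mean of $\psi_k^4$ over the disk of radius $\ell_k$ around $x$. With a small constant $\epsilon$, set

$$
\Phi=\max_{k,x,y}\big\{\pm\hat S_k(x,y)/\epsilon,\ A_k(x)/8\big\}. \tag{16}
$$

We put $\Phi=\infty$ if an inverse in Eq. (13) fails to exist. The symbol $\mathcal E(h)$ denotes any term bounded by $Ch$ times an average of the numbers $|\hat S_k(x,y)|$ with nonrandom weights. In this definition $C$ is independent of $\epsilon$.

Consider first a fixed spin configuration with $\Phi\le2$, so that $|\mathcal E(h)|\le C\epsilon h$. We claim that for small enough $\epsilon$ all $\psi_k$ are positive and

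$$
\psi_{k+1}(x)/\psi_k(x)=1+\mathcal E(1)\in[\kappa^{-1},\kappa],\qquad \kappa=2^{1/8}, \tag{17}
$$

$$
K_k(x,y)\equiv\frac{(\Psi_kQ_k)(x,y)}{\psi_k(x)}=Q_k(x-y)+\mathcal E\big(w_k(x-y)\big), \tag{18}
$$

$$
\frac{\psi_k(y)\,\psi_j(x)}{\psi_j(y)\,\psi_k(x)}=1+\mathcal E\big(1+|x-y|/\ell_j\big),\qquad j\le k. \tag{19}
$$

Equations (17) and (18) follow by induction from $\psi_0=1$ and $K_0=Q_0$. Suppose that for $j\le k$ the $\psi_j$ are positive, successive ones differ by at most the factor $\kappa$, and $|K_j|\le|Q_j|+w_j$. Then $X_j\equiv K_jD_jS_{j+1}=\mathcal E(w_j)$, and Eq. (14) gives $(\Psi_j-\Psi_{j+1})Q_{j+1}=\psi_jX_j$. Acting on 1 yields Eq. (17). Telescoping yields

$$
\begin{aligned}
&\psi_{k+1}(x)\,[K_{k+1}(x,y)-Q_{k+1}(x-y)]\\
&\quad=-\sum_{j<k}\psi_j(x)\sum_zX_j(x,z)\,[Q_{k+1}(z-y)-Q_{k+1}(x-y)]+\psi_k(x)\,\mathcal E(w_k),
\end{aligned}
$$

where the last term comes from $j=k$. By Eq. (12), term $j$ is $\psi_{k+1}(x)(\kappa/2)^{k-j}\mathcal E(w_{k+1})$. Summing proves Eq. (18) at $k+1$ with a constant independent of $k$. For small $\epsilon$ this reproduces the hypothesis.

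For Eq. (19), put $f_k=1$ and $f_i=f_{i+1}-u_i$, with $u_i=D_iS_{i+1}f_{i+1}$. Then $Q_if_i=f_i$ and $\psi_k=\Psi_jf_j=\psi_jK_jf_j$. Suppose that $0<f_i(z)\le f_i(x)(1+|z-x|/\ell_i)$ for all $x$, $z$ and $i>j$. For $i\ge j$ the kernel bounds give

$$
u_i(x)=f_{i+1}(x)\,\mathcal E(1),\qquad u_i(z)-u_i(x)=f_{i+1}(x)\,\mathcal E(|z-x|/\ell_i).
$$

The first relation shows that $f_i\ge f_{i+1}/\kappa$. Summing the second gives $f_j(z)/f_j(x)=1+\mathcal E(|z-x|/\ell_j)$, which closes the downward induction. Since $K_j1=1$, we obtain $\psi_k/\psi_j=f_j[1+\mathcal E(1)]$, and Eq. (19) follows.

Inserting Eqs. (17)–(19) in Eq. (14) gives

$$
R_k(x,y)\,\psi_k(y)=\psi_k(x)\sum_{j<k}\psi_j(y)^2\big[D_j(x-y)+\mathcal E\big(\ell_j\bar w_j(x-y)\big)\big]. \tag{20}
$$

The right side is bounded by $C\psi_k(x)\Xi_k(x,y)$, where

$$
\Xi_k(x,y)=\sum_{j<k}\ell_j\bar w_j(x-y)\,\psi_j(y)^2\le\sum_j2^{-j}\kappa^{2j}\le C .
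$$

In particular $|R_k(y,y)|\le C$.

We can now estimate the effect of a spin flip. Let $F^y$ be the value of a quantity $F$ after spin $y$ is flipped. Write $\partial_yF=(F^y-F)/(V_y^y-V_y)$ and $|\partial F|^2=\sum_y|\partial_yF|^2$. A flip is a perturbation of rank one, so

$$
\begin{aligned}
\partial_y\Psi_k(x,x')&=-\lambda\theta\,R_k(x,y)\,\Psi_k(y,x'),\\
\partial_yS_k(x,x')&=\lambda\theta\,\psi_k(y)^2K_k(y,x)K_k(y,x'),
\end{aligned}\tag{21}
$$

with $\theta=[1+\lambda(V_y^y-V_y)R_k(y,y)]^{-1}=1+O(\lambda)$.

The bound $A_j\le16$ implies $\sum h\psi_j^4\le C\sum h$ for any positive function $h$ that varies by a bounded factor over distances $\ell_j$. Using this and Eq. (17), we find

$$
|\partial\hat S_k(x,x')|^2\le C\lambda^2\ell_k^2\,\frac{(w_k^2*w_k^2)(x-x')}{w_k(x-x')^2}\le C\lambda^2, \tag{22}
$$

$$
\frac{|\partial\psi_k(x)|^2}{\psi_k(x)^2}\le C\lambda^2\sum_{i\le j<k}\frac{\ell_i}{\ell_j}\kappa^{2(j-i)}\sum_y\bar w_i(x-y)\psi_i(y)^4\le C\lambda^2k, \tag{23}
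$$

$$
\sum_y\Big[\sum_zw_k(x-z)\,\psi_k(z)^4\,\Xi_k(z,y)\Big]^2\le C. \tag{24}
$$

To obtain Eq. (24), use $\psi_k^4\le\kappa^{4(k-j)}\psi_j^4$ in term $j$ of $\Xi_k$ and sum over $z$. The result is at most $C\ell_j\kappa^{4(k-j)}\psi_j(y)^2\bar w_k(x-y)$, whose Euclidean norm in $y$ is at most $C2^{-(k-j)/2}$. Since $|\partial_y\psi_k(z)^4|\le C\lambda\psi_k(z)^4\Xi_k(z,y)$, Eq. (24) gives $|\partial A_k|\le C\lambda$. Thus, once $\epsilon$ is fixed, every entry $F$ of the maximum in Eq. (16) has $|\partial F|\le C\lambda$ wherever $\Phi\le2$.

The next task is to show that nearly all configurations are of this kind. There is a constant $s_1>0$ such that, for $\lambda^2N\le s_1$,

$$
{\rm Prob}(\Phi>7/8)\le e^{-b/\lambda^2},\qquad \|\psi_k(x)\|_{64}\le2^{1/4},\qquad \|\hat S_k(x,y)\|_{64}\le C\lambda . \tag{25}
$$

From here through Eq. (40), the quantities built from Eq. (13) are set to zero outside the event $\mathcal G=\{\Phi\le1\}$. This event is invariant under translations and inversion.

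We use two standard inequalities for functions of independent variables [11]. The first is the modified logarithmic Sobolev inequality: for $\tau\ge0$,

$$
\langle\tau Fe^{\tau F}\rangle-\langle e^{\tau F}\rangle\ln\langle e^{\tau F}\rangle\le\frac{\tau^2}{2}\Big\langle e^{\tau F}\sum_y(F-F^y)_+^2\Big\rangle . \tag{26}
$$

If the right side is at most $B\tau^2\langle e^{\tau F}\rangle$ on $[0,\tau_0]$, integration gives $\langle e^{\tau(F-\langle F\rangle)}\rangle\le e^{B\tau^2}$ there. The second is the Efron–Stein inequality with its extension to moments $r\ge2$,

$$
\|F-\langle F\rangle\|_r\le C_r\,\big\||\partial F|\big\|_r . \tag{27}
$$

The proof of Eq. (25) is by continuity in $\lambda$ at fixed $N$. The function $\Phi_1=\min(\Phi,1)$ is continuous in $\lambda$, because $\Psi_k=1-R_kU$ stays bounded on $\mathcal G$ by Eq. (20). It equals $1/8$ at $\lambda=0$. It is therefore enough to show that $\langle\Phi_1\rangle\le3/4$ implies both Eq. (25) and $\langle\Phi_1\rangle\le5/8$.

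Assume then that $\langle\Phi_1\rangle\le3/4$. If some flip lowers $\Phi_1$, the flipped configuration lies in $\mathcal G$, so the original one has $\Phi\le1+C\lambda\le2$. No flip lowers $\Phi_1$ by more than it lowers the maximizing entry of Eq. (16). Hence $\sum_y(\Phi_1-\Phi_1^y)_+^2\le C\lambda^2$ for every configuration, and Eq. (26) gives the first bound in Eq. (25).

For $\Phi\le7/8$ a single flip cannot leave $\mathcal G$, so Eqs. (21)–(24) apply to the truncated quantities. These quantities are everywhere bounded by a power of $L$. The other configurations therefore contribute at most $L^Ce^{-b/64\lambda^2}$ to any average or norm used below. For small $s_1$ this is smaller than every power of $\lambda/L$ that occurs, and we omit such terms.

Equations (23) and (27) now give $\|\psi_k\|_{64}\le1+C\sqrt{s_1}\,\|\psi_k\|_{64}$, which proves the second bound in Eq. (25). Equations (22) and (27) give $\|\hat S_k-\langle\hat S_k\rangle\|_{64}\le C\lambda$. It remains to estimate the mean of $S_k$. By Eq. (14), for $k\ge1$,

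$$
S_k=Q_kUQ_k-\sum_{j\le k-2}Q_k(S_jD_jS_{j+1})Q_k-Q_kS_{k-1}D_{k-1}S_k .
$$

Let $\Delta=\max\|\hat S_k(x,y)\|_{64}\le\epsilon$. The average $\langle S_jD_jS_{j+1}\rangle$ is an even convolution kernel bounded by $C\Delta^2w_j/\ell_j$. Call its sum $Y_j$. The second line of Eq. (12) gives

$$
\langle S_k\rangle=\sigma_kQ_k^2+O(\Delta^2w_k/\ell_k),\qquad \sigma_k=\langle S_k1\rangle=-E_*-\sum_{j<k}Y_j . \tag{28}
$$

In particular $|\sigma_k-\sigma_N|\le C\Delta^2/\ell_k$.

The choice of $E_*$ controls $\sigma_N$. By Eq. (15),

$$
H_*\psi_N=P_NS_N1\equiv\sigma , \tag{29}
$$

where $\sigma$ is constant in space. It has mean $\sigma_N$ and standard deviation at most $C\lambda/L$. The hopping elements are negative, so the ground state of $H$ is positive. So is $\psi_N$. Projecting Eq. (29) on the ground state shows that, on $\mathcal G$, $\sigma$ has the sign of $E_0-E_*$. Zero is therefore a median of $\sigma$, and $|\sigma_N|\le C\lambda/L$. Altogether $\Delta\le C\lambda+C\Delta^2$, where the second constant does not depend on $\epsilon$. If $\epsilon$ was chosen small enough, $\Delta\le C\lambda$. This is the third bound in Eq. (25).

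To close the continuity argument, let $F$ be any truncated entry of Eq. (16). We have shown that $|F|\le1$ and $\langle F\rangle\le1/4$. Including the exceptional configurations, the right side of Eq. (26) is at most

$$
\tau^2\big(C\lambda^2+2L^2e^{2\tau-b/\lambda^2}\big)\langle e^{\tau F}\rangle .
$$

Taking $\tau$ to be a small multiple of $1/\lambda^2$ gives ${\rm Prob}(F>1/2)\le e^{-b'/\lambda^2}$ with $b'>0$. There are at most $3(N+1)L^4$ entries. For small $s_1$ we therefore have ${\rm Prob}(\Phi>1/2)\le1/8$, so $\langle\Phi_1\rangle\le5/8$. This completes the proof of Eq. (25).

We now fix $N=\lfloor s_1/\lambda^2\rfloor$ and $s_0=s_1\ln2/8\pi$, with $s_1$ so small that $g\ln L<1/8$. The detunings in Eqs. (5)–(7) then satisfy $\eta\ge L^{-1/2}$ for small $g$. By Eq. (25), every error term obeys $\|\mathcal E(h)\|_{64}\le C\lambda h$.

Two of the claims follow at once. First, $|Y_j|\le C\lambda^2/\ell_j$, so Eq. (28) at $k=N$ shows that $E_*=O(\lambda^2)$. For fixed $j$ the Born series then gives $Y_j=\lambda^2D_j(0)+O(\lambda^3)$, and summing over $j$ proves Eq. (4). Second, $\psi_N\ge\kappa^{-N}=L^{-1/8}$ and $|\sigma|\le C/L$ on $\mathcal G$. The projection of Eq. (29) on the ground state thus gives $H_*\ge-CL^{-7/8}$ there. This proves Eq. (6) for $\mu_L$. Equation (9), applied to a step function smoothed on the scale $\eta$, proves it for $\mu$.

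We turn to the moments of $\psi_k$. Let $\tilde V$ be a second spin configuration, in which each spin is copied from $V$ with probability $\rho$ and otherwise drawn anew. A tilde marks quantities evaluated in $\tilde V$. Expansion in the orthonormal products $V_A=\prod_{y\in A}V_y$ gives the standard interpolation formula

$$
\frac{d}{d\rho}\langle F\tilde G\rangle=\sum_y\big\langle\partial_yF\,\widetilde{\partial_yG}\big\rangle . \tag{30}
$$

Its integral over $0\le\rho\le1$ is the covariance of $F$ and $G$.

Put $M_k^{(n)}(\rho)=\langle\psi_k(0)^n\tilde\psi_k(0)^n\rangle$ for $n=1,2$, and $B_k(y)=\sum_{j<k}D_j(y)\psi_j(y)^2$. By Eqs. (20) and (21), $\partial_y\psi_k(0)^n=-n\lambda\psi_k(0)^nB_k(y)$, up to an error of $L^2$ norm $C\lambda^2\sum_{j<k}\ell_j\bar w_j(y)$. Since $\sum_y(\sum_{j<k}\ell_j\bar w_j)^2\le Ck$ and $\lambda^2k\le s_1$,

$$
\frac{dM_k^{(n)}}{d\rho}=n^2\Big\langle\psi_k(0)^n\tilde\psi_k(0)^n\;\lambda^2\sum_yB_k(y)\tilde B_k(y)\Big\rangle+O(\lambda). \tag{31}
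$$

The sum over $y$ is self-averaging. It consists of the terms $\sum_yD_iD_j\psi_i^2\tilde\psi_j^2$, in which $|D_iD_j|\le C2^{-|i-j|}w_l$ with $l=\min(i,j)$. By Eq. (17), replacing $\psi_i$ and $\tilde\psi_j$ by $\psi_l$ and $\tilde\psi_l$ changes such a term by at most $C\lambda|i-j|2^{-|i-j|}$ in $L^2$.

After this replacement, apply the Efron–Stein inequality to the independent pairs $(V_y,\tilde V_y)$. Equation (24) remains valid with $\tilde\psi_k(z)$ in place of $\psi_k(z)$, so the term has standard deviation at most $C\lambda2^{-|i-j|}$. Its mean is $M_l^{(2)}\sum_yD_iD_j$, which vanishes for $|i-j|\ge2$. For given $l$ the remaining coefficients add up to

$$
\sum_yD_l(D_l+2D_{l+1})=\frac1{L^2}\sum_q\frac{P_l^2-P_{l+1}^2}{t_q^2}=\frac{\ln2}{2\pi}+O(2^{-l}+2^{l-N}).
$$

Hence, with an $L^2$ error $O(\lambda)$,

$$
\lambda^2\sum_yB_k\tilde B_k=I_k(\rho)\equiv g\ln2\sum_{l<k}M_l^{(2)}(\rho). \tag{32}
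$$

Equation (31) is now closed. Its initial values are $M_k^{(1)}(0)=1$ and $M_k^{(2)}(0)=m_k^2$, where $m_k=\langle\psi_k^2\rangle=M_k^{(1)}(1)$. Up to errors $O(\lambda)$, integration gives

$$
m_k=\exp\int_0^1I_k,\qquad M_k^{(2)}(\rho)=\exp\Big(2\int_0^1I_k+4\int_0^\rho I_k\Big). \tag{33}
$$

In the variable $s=g\ln\ell_k$, the sum in Eq. (32) is a Riemann sum for $I=\int_0^sM^{(2)}ds'$. Substitution shows that the continuum equations are solved, with $u=\sqrt{1-4s}$, by

$$
\begin{gathered}
I=\frac{1-u}{2[1-\rho(1-u)]},\qquad M^{(2)}=\frac1{u\,[1-\rho(1-u)]^2},\\
m=(1-4s)^{-1/4},\qquad \int_0^1M^{(2)}d\rho=m^4 .
\end{gathered}\tag{34}
$$

All these quantities are bounded. The maximal deviation $e_k$ of $M_k^{(2)}$ from this solution therefore obeys $e_k\le C\lambda+Cg\sum_{l<k}e_l$. By Gronwall's inequality, Eq. (34) holds with errors $O(\lambda)$, uniformly in $k$ and $\rho$.

To calculate the spectrum, regard $H_*$ as a self-adjoint operator on translation-covariant random fields on $\mathcal G$, with the scalar product $(u,v)=\langle u(0)v(0)\rangle$. The spectral measure of the field 1 is $\mu_L$ shifted by $E_*$, apart from a weight of at most $e^{-b/\lambda^2}$. Let $j\to\infty$ with $g\ln\ell_j\to s\le s_0$. Equation (15) gives the exact relations

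$$
m_j1=\psi_j-H_*R_j\psi_j-P_j\zeta_j,\qquad H_*\psi_j=\xi_j, \tag{35}
$$

where $\xi_j=P_jS_j1$ and $\zeta_j=K_j^{\mathsf T}\psi_j^2-m_j$.

The field $\zeta_j$ has mean zero because $K_j1=1$. Equations (20) and (21) give

$$
|\partial_y\zeta_j(x)|\le C\lambda\sum_z\psi_j(z)^2\,\Xi_j(z,y)\,[w_j(x-y)+w_j(x-z)].
$$

By Hölder's inequality, $\|\partial_y\zeta_j(x)\|_{16}\le C\lambda\ell_j\bar w_j(x-y)$. Write $\mathcal C_u(q)$ for the Fourier transform of the covariance of a field $u$. Equations (27) and (30) then give, at every scale,

$$
\|\zeta_j\|_{16}\le C\lambda,\qquad \mathcal C_{\zeta_j}(q)\le C\lambda^2\ell_j^2 . \tag{36}
$$

Since $D_i$ annihilates constants, Eq. (14) shows that

$$
R_j\psi_j=\sum_{i<j}\psi_iK_iD_i\big[\zeta_{i+1}+K_{i+1}^{\mathsf T}\psi_{i+1}(\psi_j-\psi_{i+1})\big].
$$

Therefore

$$
\|R_j\psi_j\|_2\le C\lambda\sum_{i<j}(j-i)\,\ell_i\le C\lambda\ell_j . \tag{37}
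$$

The field $\xi_j$ has mean $\sigma_j=o(\lambda/\ell_j)$, and $\|\xi_j\|_{16}\le C\lambda/\ell_j$. By Eqs. (18) and (21), $\partial_y\xi_j(x)=\lambda\psi_j(y)^2P_j(x-y)$ with an $L^2$ error $C\lambda^2w_j(x-y)$. Equations (30) and (34) give, uniformly in $q$,

$$
\mathcal C_{\xi_j}(q)=\lambda^2\big[m^4P_j(q)^2+o(1)\big]. \tag{38}
$$

We also need to know how slowly varying fields propagate. Let $u$ contain only wave vectors $|q|\le2/\ell_j$, and let $\|u\|_{16}\le C$. Then, for fixed $z>0$,

$$
\big(u,(\ell_jH_*+z)^{-1}u\big)=\big(u,(\ell_jT+mz)^{-1}u\big)+o(1). \tag{39}
$$

To prove this, put $v=(\ell_jT+mz)^{-1}u$. This inverse has a positive kernel with sum $1/mz$, so $\|v\|_{16}\le C$. Since $v=P_{j-1}v$, we also have $\|v(x)-v(y)\|_{16}\le C|x-y|/\ell_j$. Choose $0\le i<j$ so that $\ell_i/\ell_j\to0$ and $\lambda\ell_j/\ell_i\to0$. Take the trial field $v'=\Psi_iv-(z/\ell_j)R_i\Psi_iv$. By Eq. (15),

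$$
(\ell_jH_*+z)v'=\ell_jTv+zP_iK_i^{\mathsf T}\psi_i^2K_iv+\ell_jP_iS_iv-(z^2/\ell_j)R_i\Psi_iv .
$$

The last two terms have $L^2$ norms $O(\lambda\ell_j/\ell_i)$ and $O(\ell_i/\ell_j)$. In the second term, replacing $v$ by its value at the point of observation costs $O(\ell_i/\ell_j)$. What remains is $z(m_i+P_i\zeta_i)v=zmv+o(1)$. The right side is thus $u+o(1)$. Since $\ell_jH_*\ge-o(1)$, it follows that $v'=(\ell_jH_*+z)^{-1}u+o(1)$. Finally $D_{<i}u=0$, so $\Psi_i^{\mathsf T}u=u$ and $(u,v')=(u,v)+o(1)$. This proves Eq. (39).

For $u=\ell_j\xi_j/\sqrt g$, Eqs. (38) and (39) give

$$
\big(u,(\ell_jH_*+z)^{-1}u\big)\to\int_0^\infty\frac{m^4\varphi(q)^2\,q\,dq}{q+mz}=\int_0^\infty\frac{m^5\varphi(mx)^2\,x\,dx}{x+z}. \tag{40}
$$

Convergence of these Stieltjes transforms implies that the spectral measure of $u$ for $\ell_jH_*$ tends to $m^5x\,dx$ on $0<x<1/m$.

Let $\Pi$ be the spectral projection on $\eta\le H_*\le a\eta$. Fix $0<\delta<1/(2am)$ and choose $j$ so that $\delta\le\ell_j\eta<2\delta$. Because $\Pi\psi_j=H_*^{-1}\Pi\xi_j$, Eq. (40) gives

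$$
\|\Pi\psi_j\|_2^2=g\,[m^5\ln a+o(1)].
$$

The other two terms of Eq. (35) are small. Equation (37) gives $\|\Pi H_*R_j\psi_j\|_2\le C\delta\lambda$. For $u=P_j\zeta_j/\lambda$ and $z=\delta$, Eq. (36) bounds the right side of Eq. (39) by $C\int_{|q|\le2}d^2q/|q|+o(1)$, independently of $\delta$. On the range of $\Pi$ we have $\ell_jH_*+\delta\le(2a+1)\delta$, so $\|\Pi P_j\zeta_j\|_2^2\le C\delta\lambda^2$.

Letting first $g\to0$ and then $\delta\to0$, we obtain $\|\Pi1\|_2^2/g\to m^3\ln a$. This is Eq. (5) for $\mu_L$. For smooth test functions of $(E-E_*)/\eta$, the error allowed by Eq. (9) is $O(\ln L/\eta L)=o(g)$. Thus Eq. (5) holds for $\mu$ as well.

Since Eq. (5) holds along every admissible sequence $\eta(g)$, it holds uniformly on the octaves between $\eta$ and $\sqrt\lambda$. By Chebyshev's inequality, the weight at detunings beyond $\sqrt\lambda$ is $O(\lambda)$. Summing the octaves, we find that the weight above $E_*+\eta$ tends to

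$$
\int_0^s(1-4s')^{-3/4}ds'=1-(1-4s)^{1/4}.
$$

Together with Eq. (6), this proves Eq. (7), and hence the upper bound in Eq. (3). It also proves Eq. (8), because an interval of weight greater than $1/2$ must meet the central interval in Eq. (7).

Consider now the lower bound in Eq. (3). It concerns frequency scales that the construction above does not reach, so we drop the truncation and let $L$ be arbitrarily large. We shall show that a line which is still sharp at resolution $\eta$ must change by a definite amount when the resolution is lowered. Constants may now depend on $p$.

Suppose that $\mu[E-\Gamma,E+\Gamma]\ge p$ with $0<\Gamma\le\lambda$. Chebyshev's inequality gives $|E|\le C\lambda$. For each power of two $\eta$ in $[\Gamma,\lambda]$, put $z=E+i\eta$ and

$$
\phi=\phi_\eta=[1+i(H-E)/\eta]^{-1}1,\qquad\text{so that}\quad (H-z)\phi=-i\eta .
$$

Then $\|\phi\|_2\le1$, and ${\rm Re}\langle\phi\rangle\ge p/3$ for large $L$. For any fixed $d>1$ the spectral theorem gives

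$$
\sum_\eta\|{\rm Im}\,\phi_\eta\|_2^2\le C,\qquad \sum_\eta\|\phi_\eta-\phi_{d\eta}\|_2^2\le C_d , \tag{41}
$$

since the corresponding sums are bounded for each eigenvalue of $H$.

We first bound the overlap $\beta=\langle\phi(y)\phi^y(y)\rangle$ from below. This requires an argument, because a resonant cluster can be detuned by a single flip. Let $\mathcal F=(i\eta/\lambda)\sum_x\phi(x)$. For any two configurations $V$ and $V'$, the symmetry of $H$ gives

$$
\mathcal F-\mathcal F'=\sum_y(V_y-V_y')\,\phi(y)\,\phi'(y). \tag{42}
$$

In particular $\beta=\langle\partial_y\mathcal F\rangle=\langle V_y\mathcal F\rangle$.

Take a nonempty set $B$ of sites within a fixed distance of the origin. Put $X=|B|^{-1/2}\sum_{y\in B}V_y$, and form $V'$ by redrawing the spins in $B$. Then $|B|^{1/2}\beta=\frac12\langle(X-X')(\mathcal F-\mathcal F')\rangle$. Moreover $\|T\phi\|_2\le C\lambda$ and $|e^{iqy}-1|\le C|y|t_q$, so $\|\phi(y)-\phi(0)\|_2\le C\lambda|y|$. Equation (42) therefore gives

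$$
\beta=\tfrac12\big\langle(X-X')^2\phi(0)\phi'(0)\big\rangle+O(\lambda)=\langle\alpha_0^2+\alpha_0\alpha_2-\alpha_1^2\rangle+O(\lambda). \tag{43}
$$

Here $\alpha_0$, $\alpha_1$ and $\alpha_2$ are the averages of $\phi(0)$, $X\phi(0)$ and $(X^2-1)\phi(0)$ over the spins in $B$ alone.

Expand $\phi(0)=\sum_A\hat\phi_AV_A$. Only sets $A$ that meet $B$ in one or two sites contribute to $\alpha_1$ and $\alpha_2$. Hence $\|\alpha_1\|_2^2+\|\alpha_2\|_2^2$ is at most $C$ times the total weight $\sum|\hat\phi_A|^2$ of those sets.

To make this weight small, fix $4^r$ sites, draw $i$ uniformly from $1,\dots,r$, and include each site in $B$ with probability $2^{-i}$. Suppose that $A$ contains $k$ of the fixed sites, and put $x_i=k2^{-i}$. The probability that $A$ meets $B$ in one or two sites is at most

$$
\frac Cr\sum_i(x_i+x_i^2)e^{-x_i}\le \frac Cr .
$$

The set $B$ is empty with probability less than $1/2$. Thus some nonempty $B$ makes the weight at most $C/r$. For this choice Eq. (43) gives

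$$
{\rm Re}\,\beta\ge p^2/9-\|{\rm Im}\,\phi\|_2^2-Cr^{-1/2}-C_r\lambda .
$$

Choose $r$ large and then $\lambda$ small. By Eq. (41), $|\beta|\ge p^2/10$ for all but a bounded number of the values of $\eta$.

Next define $a_q=\sum_ye^{-iqy}\partial_y$. The product rule $\partial_y(V_yF)=V_y\partial_yF+F^y$ shows that $[a_q,H]$ maps a field $u(x)$ to $\lambda e^{-iqx}u^x(x)$. This operator and its commutator with $a_{q'}$ have norms at most $C\lambda$. Applying $a_q$ to the equation for $\phi$ gives $(H-z)a_q\phi=-\lambda e^{-iqx}\phi^x(x)$. Hence

$$
\frac{\lambda|\beta|}{\eta+C|q|}\le\|a_q\phi\|_2\le\frac{C\lambda}{\eta},\qquad \|a_{q'}a_q\phi\|_2\le\frac{C\lambda}{\eta^2}. \tag{44}
$$

The upper bounds use $\|(H-z)^{-1}\|\le1/\eta$, with one further commutation for the second. For the lower bound, multiply the equation for $a_q\phi$ by $e^{iqx}\phi(x)$, average over sites and spins, and use $\|(H-z)e^{iqx}\phi\|_2\le\eta+C|q|$.

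Let $u=\phi_\eta(0)-\phi_{d\eta}(0)$, where $d$ is a large constant. If $|\beta|\ge p^2/10$, Eq. (44) gives $b\lambda/\eta\le\|a_qu\|_2\le C\lambda/\eta$ for $|q|\le\eta$. Identify $V_A$ with the state that has one boson on each site of $A$. This is an isometry into boson Fock space, and it turns $\partial_y$ into the annihilation operator. The number $\hat n$ of bosons with $|q|\le\eta$ then obeys

$$
\begin{aligned}
(u,\hat nu)&=L^{-2}\sum_{|q|\le\eta}\|a_qu\|_2^2\ \ge\ b\lambda^2,\\
\|\hat nu\|^2&=(u,\hat nu)+L^{-4}\sum_{|q|,|q'|\le\eta}\|a_{q'}a_qu\|_2^2\ \le\ C\lambda^2 .
\end{aligned}\tag{45}
$$

The Cauchy–Schwarz inequality gives $\|u\|_2^2\ge b\lambda^2$. By Eq. (41), this can happen for at most $C/\lambda^2$ values of $\eta$. Thus $\ln(\lambda/\Gamma)\le C/\lambda^2$, which completes the proof of Eq. (3).

These results have a simple physical interpretation. The estimate $(\hbar\delta\omega)^2/W$ assumes a density of final states of order $1/W$. The optically active exciton, however, lies at the tip of a conical band, where the density of states vanishes. Second-order scattering therefore produces the shift in Eq. (4).

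Broadening comes about much more slowly. In a region of size $\ell$ the mean potential is of order $\lambda/\ell$ and the kinetic energy is of order $1/\ell$. Every octave of length thus removes a fraction of order $g$ from the oscillator strength, and about $1/g$ octaves are needed to remove a finite fraction. If a homogeneous damping $\gamma=e^{-s/g}$ with $0<s\le s_0$ is added, Eq. (7) shows that the peak is asymptotically a Lorentzian of half-width $\gamma$ and strength $(1-4s)^{1/4}$. The disorder then weakens the peak but does not widen it.

The CPA misses part of this process. Let $\sigma_{\rm CPA}$ be its self energy, and put $\alpha=\sigma_{\rm CPA}-\omega$, which is positive below the band. The site-diagonal Green's function obeys

$$
G_{00}(\alpha)=G_{00}(0)+(\alpha/2\pi)\ln(1/\alpha)+O(\alpha).
$$

The CPA equation makes $\sigma_{\rm CPA}$ a function of $G_{00}$ with slope $\lambda^2[1+O(\lambda)]$. If $\omega_0$ is the frequency that corresponds to $\alpha=0$, it follows that $\omega_0-\omega=\alpha[1-g\ln(1/\alpha)+o(1)]$. The $q=0$ Green's function is $-1/\alpha$, so the CPA gives the central weight $1-s$ and the exponent $1-p$ in Eq. (8). Since $1-p>(1-p^4)/4$, it underestimates these widths by an exponentially large factor. What it lacks is the growth of the effective disorder by the factor $m^4=1/(1-4s)$ in Eq. (38).

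In conclusion, the disorder width of the motionally narrowed cyclotron line is nonzero but exponentially small, with $\ln(W/\Gamma_p)$ of order $(W/\hbar\delta\omega)^2$ for every fraction $p$. The line has a high-frequency wing, given by Eq. (5), that the CPA does not reproduce. The results are asymptotic in $g$, and they concern a rigid lattice without magnetophonons. We have not evaluated $s_0$, and we do not claim that Eq. (7) extends to $s=1/4$, since rare clusters of like spins may intervene earlier. Inside the innermost core, Eq. (3) fixes the exponential order of the width, while its exact exponent remains open.

---

[1] M. Besson *et al.*, Semicond. Sci. Technol. **7**, 1274 (1992); G. M. Summers *et al.*, Phys. Rev. Lett. **70**, 2150 (1993).

[2] N. R. Cooper and J. T. Chalker, Phys. Rev. Lett. **72**, 2057 (1994), cond-mat/9401049.

[3] P. Johansson, *Cyclotron resonance lineshape in a Wigner crystal*, cond-mat/9411003.

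[4] D. B. Balagurov, V. A. Malyshev, and F. Domínguez-Adame, cond-mat/0402060.

[5] H. A. Fertig, cond-mat/9709209; M. M. Fogler and D. A. Huse, cond-mat/9904245.

[6] S. V. Syzranov, V. Gurarie, and L. Radzihovsky, arXiv:1411.4635, Eqs. (5.13) and (5.14).

[7] S. Gabriel and T. Rosati, arXiv:2602.22509; Y. Deng and H. Shen, arXiv:2607.10105.

[8] A. Kupiainen, Ann. Henri Poincaré **17**, 497 (2016); P. Duch, Probab. Math. Phys. **6**, 111 (2025).

[9] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011); P. Linares, F. Otto, M. Tempelmayr, and P. Tsatsoulis, Invent. Math. **237**, 1469 (2024).

[10] J. Dereziński and C. Gérard, Ann. Henri Poincaré **5**, 523 (2004); D. Hasler and I. Herbst, Commun. Math. Phys. **279**, 769 (2008).

[11] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chaps. 3, 6, and 15.
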